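\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\tpi}{\tilde{\pi}}
\newcommand{\tchi}{\tilde{\chi}}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ker}{Ker}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\title[A short proof of depth preservation for unitary groups]{A short proof of the depth preserving property of the local Langlands correspondence for unitary groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Oi proved that the local Langlands correspondence for a non-quasi-split unitary group in $N$ variables over a $p$-adic field preserves depth when $p>N+1$.
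We give a short direct proof, valid for every unitary group and every odd $p$.
It consists in integrating the character relations which define the correspondence against a character of a Moy--Prasad subgroup.
We use neither the theta correspondence, nor local character expansions, nor the known quasi-split case.
\end{abstract}

\maketitle

\section{Introduction}

Let $E/F$ be a quadratic extension of $p$-adic fields, and let $\G$ be a unitary group in $N$ variables attached to it.
The \textit{local Langlands correspondence} assigns an $L$-parameter $\phi$ to each irreducible smooth representation $\pi$ of $\G(F)$.
It is due to Mok (\cite{Mok}) for quasi-split $\G$, and to Kaletha--M\'inguez--Shin--White (\cite{KMSW}) for the other forms.

Both $\pi$ and $\phi$ have a \textit{depth}.
The former is read off from the Moy--Prasad filtrations, and the latter from the ramification filtration (see Sections \ref{subsec:MP} and \ref{subsec:depth}).
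For general linear groups the two numbers agree:

\begin{thm}[{\cite[2.3.6]{Yu09} and \cite[Proposition 4.5]{ABPS}}]\label{thm:GL}
An irreducible smooth representation of $\GL_{n}$ over a $p$-adic field has the same depth as its $L$-parameter.
\end{thm}

Oi obtained the analogue for unitary groups in large residual characteristic:

\begin{thm}[{\cite[Theorem 5.6]{OiQS} and \cite[Theorem 1.3]{Oi}}]\label{thm:Oi}
If $p>N+1$, then $\depth(\pi)=\depth(\phi)$ for every irreducible smooth representation $\pi$ of $\G(F)$.
\end{thm}

His proof has two stages.
The quasi-split case (\cite{OiQS}) follows Ganapathy--Varma (\cite{GV}) and compares the ranges of validity of local character expansions.
It depends on the homogeneity theorems of DeBacker and Adler--Korman (\cite{DeB,AK}) and on DeBacker's parametrization of nilpotent orbits, which impose the bound on $p$.
The non-quasi-split case (\cite{Oi}) is then reduced to the quasi-split one by theta lifting.
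This requires Pan's theorem on the depth of theta lifts (\cite{Pan}), Gan--Ichino's theorem on their $L$-parameters (\cite{GI}), and a comparison, in eight cases, of the metaplectic splittings used in those two works.

Recent work provides a second route, for odd $p>N$.
Cotner--Feng show that the Fargues--Scholze parametrization preserves depth for tame groups whose Weyl group has order prime to $p$ (\cite[Theorem 10.2.1]{CF}).
Daniels--van Hoften--Kim--Zhang show that, for unitary groups, this parametrization is the semisimplification of the correspondence above (\cite[Theorem II]{DHKZ}).

The purpose of this note is to give a direct argument which needs none of these results.
It treats all forms of the unitary group together, and it removes the bound on $p$:

\begin{thm}[Theorem \ref{thm:main}]\label{thm:intro}
Suppose that $p$ is odd, and let $\G$ be any unitary group attached to $E/F$, quasi-split or not.
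If $\pi$ is an irreducible smooth representation of $\G(F)$ with $L$-parameter $\phi$, then
\[
\depth(\pi)=\depth(\phi).
\]
\end{thm}

This contains Theorem \ref{thm:Oi}.
It also makes \cite[Theorem 4.9]{Oi} unconditional; that theorem deduces the case of $2n$ variables from the case of $2n+1$ variables, for odd $p$.

Here is the argument for tempered $\phi$.
Write $G=\G(F)$ as the fixed group of an involution $\sigma$ of $\Gamma=\GL_{N}(E)$, and let $\tpi$ be the representation of $\Gamma$ attached to $\phi$.
By Theorem \ref{thm:GL}, we have to show that $\pi$ and $\tpi$ have the same depth.
\begin{enumerate}
\item
By the definition of the correspondence, the $\sigma$-twisted character of $\tpi$ at $h\in G$ is, up to a fixed sign, the character of the $L$-packet at $h^{2}$.
This holds whether or not $\G$ is quasi-split.
\item
Integrate this identity against a character $\chi$ of $G_{x,r}/G_{x,r+}$, where $r>0$.
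By Sylow's theorem, the result is the trace of an operator on an eigenspace of $\Gamma_{x,r}$ in $\tpi$, for a character $\tchi$ lifted from $\chi$.
On the side of $G$ we get a sum of multiplicities, in which nothing can cancel.
So if $\pi$ contains $\chi$, then $\tpi$ contains $\tchi$.
\item
Trivial $\chi$ gives $\depth(\tpi)\leq\depth(\pi)$.
If the inequality were strict, then taking $r=\depth(\pi)$ and moving $x$ slightly would produce a fixed vector in $\pi$ of level smaller than its depth.
\end{enumerate}

Each step has antecedents.
The appearance of inner forms as twisted centralizers is classical in base change (see \cite{Kot82}).
The closest earlier work is Oi's fundamental lemma for Moy--Prasad subgroups in \cite{OiQS}.
It gives step (2) for quasi-split $\G$ and trivial $\chi$, and Oi deduces from it that $\depth(\phi)\leq\depth(\pi)$ for such $\G$ and all odd $p$.
For unramified base change, fundamental lemmas for compact open subgroups and for their characters are due to Kottwitz (\cite{Kot86}) and Sawin--Templier (\cite{ST}).
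The counting argument in step (2) is familiar from the Glauberman correspondence (\cite{Gla}).
The intertwining and perturbation arguments in step (3) are adapted from the theory of minimal $K$-types (\cite{MP94,DeB}).
Our contribution is to work with the involution of the given form $\G$, which replaces the theta correspondence, and to allow nontrivial $\chi$, which replaces the character expansions.

We recall standard material in Section \ref{sec:pre} and prove two group-theoretic statements in Section \ref{sec:compare}.
In Section \ref{sec:depth} we state the defining properties of the correspondence and deduce Theorem \ref{thm:intro}.

\setcounter{tocdepth}{2}
\tableofcontents

\medbreak
\noindent{\bfseries Notation.}\quad
As in \cite{Oi}, the prime $p$ is odd throughout, so $E/F$ is tamely ramified.
The valuation $\ord$ of $E$ is normalized by $\ord(F^{\times})=\Z$.
The conjugate transpose of a matrix $g$ over $E$ is written $g^{\ast}$.
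Integrals over compact groups are taken for the Haar measure of total mass one.

\section{Unitary groups and their Moy--Prasad filtrations}\label{sec:pre}

\subsection{Unitary groups as fixed groups of involutions}\label{subsec:inv}
Put $\Gamma:=\GL_{N}(E)$ and $\epsilon:=(-1)^{N-1}$.
Let $J$ be the anti-diagonal matrix with entries $J_{i,N+1-i}=(-1)^{i-1}$, so that $J^{\ast}=\epsilon J$.
Fix any $Q\in\Gamma$ with $Q^{\ast}=\epsilon Q$, and consider the involutions
\[
\theta(g):=J(g^{\ast})^{-1}J^{-1},\qquad \sigma(g):=Q(g^{\ast})^{-1}Q^{-1}.
\]
Then $G_{1}:=\Gamma^{\theta}$ is the quasi-split unitary group, and $G:=\Gamma^{\sigma}$ is the group of $F$-points of a unitary group $\G$.
Every unitary group in $N$ variables, and every pure inner form of $G_{1}$, arises from some $Q$.
We may identify $\Gamma$ with $\G(E)$, and then $\sigma$ is the Galois action.

Put $a:=QJ^{-1}$.
Since $\theta(a)=J(Q^{\ast})^{-1}J^{\ast}J^{-1}=JQ^{-1}$, we have
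\begin{equation}\label{eq:a}
\sigma(g)=a\theta(g)a^{-1}\quad\text{and}\quad\theta(a)=a^{-1}.
\end{equation}

\subsection{Moy--Prasad filtrations}\label{subsec:MP}
Let $\B$ be the reduced Bruhat--Tits building of $\Gamma$.
Any two of its points lie in a common apartment.
An apartment comes from a basis of $E^{N}$, and its points are the tuples $x=(x_{i})\in\R^{N}$ modulo the diagonal.
In this basis, the Moy--Prasad subgroup of level $r>0$ is
\[
\Gamma_{x,r}=\{1+X\mid \ord(X_{ij})+x_{i}-x_{j}\geq r\text{ for all }i,j\}.
\]
It is a pro-$p$ group, and its quotient by $\Gamma_{x,r+}:=\bigcup_{s>r}\Gamma_{x,s}$ is finite abelian.

By an \textit{elementary matrix} we mean $u=1+ce_{ij}$, where $c\in E^{\times}$ and $e_{ij}$ is a matrix unit; we allow $i=j$.
We attach to $u$ the affine function
\[
\ell_{u}(x):=\ord(c)+x_{i}-x_{j}
\]
on the apartment.
By Gaussian elimination, $\Gamma_{x,r}$ is generated by the elementary matrices $u$ with $\ell_{u}(x)\geq r$.

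The involution $\sigma$ acts on $\B$ as an isometry, and $\sigma(\Gamma_{x,r})=\Gamma_{\sigma(x),r}$.
As $E/F$ is tame, the building of $G$ is the fixed set $\B^{\sigma}$ (\cite{Pra}), and the Moy--Prasad subgroups of $G$ are given by
\[
G_{x,r}=G\cap\Gamma_{x,r}\qquad(x\in\B^{\sigma},\ r>0)
\]
(see \cite[Section 2]{Yu01}, and also \cite{Lem}).

\subsection{Depth}\label{subsec:depth}
Let $H$ be the group of $F$-points of a connected reductive group.
The depth of an irreducible smooth representation $\pi$ of $H$ is the infimum of the $r\geq0$ such that $\pi^{H_{x,r+}}\neq0$ for some point $x$ of the building of $H$.
We use two theorems of Moy and Prasad:
\begin{itemize}
\item
the infimum is attained (\cite[Theorem 3.5]{MP96});
\item
if $\rho$ is an irreducible smooth representation of a Levi subgroup, then every irreducible subquotient of its parabolic induction has the same depth as $\rho$ (\cite[Theorem 5.2]{MP96}).
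\end{itemize}

An $L$-parameter $\phi$ of $\G$ restricts to an $N$-dimensional representation $\phi_{E}$ of $W_{E}\times\SL_{2}(\C)$, its standard base change.
For $r\geq0$, the upper ramification group $I_{F}^{r+}$ lies in $W_{E}$.
The depth of $\phi$, or of $\phi_{E}$, is the infimum of the $r\geq0$ such that $\phi_{E}$ is trivial on $I_{F}^{r+}$.

Thus we measure all depths relative to $F$, even for $\GL_{n}(E)$.
If $e$ is the ramification index of $E/F$, then $I_{F}^{r}=I_{E}^{er}$ for $r>0$ by tameness.
So our convention divides both depths in Theorem \ref{thm:GL} by $e$, and that theorem still holds.

\section{Comparison of the filtration subgroups of $G$ and $\Gamma$}\label{sec:compare}

\subsection{Twisted conjugation in a pro-$p$ group}
Since $p$ is odd, squaring is bijective on every finite $p$-group.
Hence, on a pro-$p$ group, it is a homeomorphism which preserves the Haar measure.

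\begin{lem}\label{lem:sylow}
Let $K$ be a $\sigma$-stable open pro-$p$ subgroup of $\Gamma$.
\begin{enumerate}
\item
If $K'$ is a $\sigma$-stable open normal subgroup of $K$, then $K^{\sigma}\rightarrow(K/K')^{\sigma}$ is surjective.
\item
If $f$ is an integrable Borel function on $K$ such that $f(kg\sigma(k)^{-1})=f(g)$ for all $k,g\in K$, then
\[
\int_{K}f(g)\,dg=\int_{K^{\sigma}}f(h)\,dh.
\]
\end{enumerate}
\end{lem}

\begin{proof}
(1) Suppose that $n:=k^{-1}\sigma(k)$ lies in $K'$.
Then $\sigma(n)=n^{-1}$, so $kn^{1/2}$ is a $\sigma$-fixed element of $kK'$.

(2) It suffices to show that the map
\[
K\times K^{\sigma}\rightarrow K;\quad(k,h)\mapsto kh\sigma(k)^{-1}
\]
sends the Haar measure to the Haar measure.
This can be tested on the quotients $P=K/K'$, with $K'$ as in (1).
By (1), we are reduced to showing that each $g\in P$ equals $kh\sigma(k)^{-1}$ for exactly $|P^{\sigma}|$ pairs $(k,h)\in P\times P^{\sigma}$.

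In the group $P\rtimes\langle\sigma\rangle$ of order $2|P|$, the equation reads
\[
g\sigma=(khk^{-1})(k\sigma k^{-1}).
\]
The element $g\sigma$ is uniquely a product of an element $v\in P$ and an involution $\iota$ which commute.
So the equation is equivalent to the two conditions $k\sigma k^{-1}=\iota$ and $khk^{-1}=v$.
By Sylow's theorem, $\iota$ is $P$-conjugate to $\sigma$, so the first condition has exactly $|P^{\sigma}|$ solutions $k$.
For each of them, $h=k^{-1}vk$ commutes with $\sigma$ and is the only solution of the second.
\end{proof}

\subsection{Lifting of characters}\label{subsec:lift}
Let $x\in\B^{\sigma}$ and $r>0$, and let $\chi$ be a character of $G_{x,r}/G_{x,r+}$.
By Lemma \ref{lem:sylow} (1), this group is the $\sigma$-fixed part of the abelian group $\Gamma_{x,r}/\Gamma_{x,r+}$.
We can therefore define a character of the latter by
\[
\tchi(k):=\chi\bigl(k\sigma(k)\bigr).
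\]
We view $\chi$ and $\tchi$ as characters of $G_{x,r}$ and $\Gamma_{x,r}$.
They satisfy
\begin{equation}\label{eq:chi}
\tchi\circ\sigma=\tchi\quad\text{and}\quad\tchi(h)=\chi(h^{2})\ \text{ for }h\in G_{x,r}.
\end{equation}

\begin{lem}\label{lem:move}
Suppose that $\tchi$ is trivial on $\Gamma_{x,r}\cap\Gamma_{y,s}$ for some $y\in\B$ and $0<s<r$.
Then $G_{z,r'}\subset\Ker\chi$ for some $z\in\B^{\sigma}$ and $0<r'<r$.
\end{lem}

\begin{proof}
Choose an apartment containing $x$ and $y$.
For $0<t<1$, put $w:=(1-t)x+ty$ and $r':=(1-t)r+ts$.
Every elementary matrix $u$ satisfies
\begin{equation}\label{eq:affine}
\ell_{u}(w)-r'=(1-t)\bigl(\ell_{u}(x)-r\bigr)+t\bigl(\ell_{u}(y)-s\bigr).
\end{equation}
As $u$ varies, $\ell_{u}(x)$ stays in finitely many cosets of $\Z$, and $\ell_{u}(y)-\ell_{u}(x)$ takes finitely many values.
So we can fix $t$ so small that, for all $u$, the inequality $\ell_{u}(x)<r$ implies $\ell_{u}(w)<r'$.

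Now let $\ell_{u}(w)\geq r'$, so that $\ell_{u}(x)\geq r$.
If $\ell_{u}(x)>r$, then $u\in\Gamma_{x,r+}$.
If $\ell_{u}(x)=r$, then $\ell_{u}(y)\geq s$ by \eqref{eq:affine}, and $u\in\Gamma_{x,r}\cap\Gamma_{y,s}$.
In both cases $u\in\Ker\tchi$.
Hence $\Ker\tchi$ contains $\Gamma_{w,r'}$.
Being $\sigma$-stable, it also contains $\Gamma_{\sigma(w),r'}$.

Let $z\in\B^{\sigma}$ be the midpoint of $w$ and $\sigma(w)$, and pass to an apartment containing these two points.
If an elementary matrix $u$ for this apartment has $\ell_{u}(z)\geq r'$, then $\ell_{u}(w)\geq r'$ or $\ell_{u}(\sigma(w))\geq r'$.
Hence $\Gamma_{z,r'}\subset\Ker\tchi$.
Intersecting with $G$, we get $G_{z,r'}\subset\Ker\chi^{2}$.
Finally, $\Ker\chi^{2}=\Ker\chi$ because $\chi$ has odd order.
\end{proof}

\section{Depth preserving property of the local Langlands correspondence}\label{sec:depth}

\subsection{Local Langlands correspondence for unitary groups}\label{subsec:LLC}
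Let $\phi$ be an $L$-parameter of $\G$, and let $\tpi$ be the irreducible representation of $\Gamma$ with $L$-parameter $\phi_{E}$.
As $\tpi$ is conjugate self-dual, there is an operator $A$ on it with $A\tpi(g)=\tpi(\theta(g))A$.
We normalize $A$ by a $\theta$-stable Whittaker datum, as in \cite{Mok}.

The distribution $f\mapsto\tr(\tpi(f)A)$ is given by a locally integrable function $\Theta_{\tpi,\theta}$ on $\Gamma$, which is locally constant on the $\theta$-regular set (\cite{Clo}).
We take this function to be zero elsewhere, so that
\begin{equation}\label{eq:inv}
\Theta_{\tpi,\theta}\bigl(kg\theta(k)^{-1}\bigr)=\Theta_{\tpi,\theta}(g)\quad\text{for all }k,g\in\Gamma.
\end{equation}
Likewise, the character $\Theta_{\pi}$ of an irreducible smooth representation $\pi$ of $G$ is a locally integrable function (\cite{HC}).

We write $\Pi_{\phi}(G)$ for the $L$-packet of $\phi$ on $G$, which is a finite set, and put
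\[
\Theta_{\phi}^{G}:=\sum_{\pi\in\Pi_{\phi}(G)}\Theta_{\pi}.
\]
Let $e(G)\in\{\pm1\}$ be the Kottwitz sign of $\G$.
For $g,g'\in\Gamma$, we write $g\sim g'$ if they have the same characteristic polynomial and this polynomial is separable.
For $h\in G$ and $\gamma\in G_{1}$, the relation $h\sim\gamma$ says that they are strongly regular and stably conjugate.
For $g\in\Gamma$, the relation $g\theta(g)\sim\gamma$ says that $g$ is strongly $\theta$-regular with norm $\gamma$.

The following properties characterize the correspondence, and they are all that we use about it.
They are the ones taken as its definition in \cite[Section 4.2]{Oi}, where the passage from distributions to functions is also explained.

\begin{thm}[{\cite[Theorems 2.5.1 and 3.2.1]{Mok} and \cite[Theorem 1.6.1]{KMSW}}]\label{thm:LLC}
The sets $\Pi_{\phi}(G)$ partition the irreducible smooth representations of $G$, and the following hold.
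\begin{enumerate}
\item
If $\phi$ is tempered, $g\in\Gamma$, $\gamma\in G_{1}$ and $g\theta(g)\sim\gamma$, then $\Theta_{\tpi,\theta}(g)=\Theta_{\phi}^{G_{1}}(\gamma)$.
\item
If $\phi$ is tempered, $h\in G$, $\gamma\in G_{1}$ and $h\sim\gamma$, then $\Theta_{\phi}^{G}(h)=e(G)\Theta_{\phi}^{G_{1}}(\gamma)$.
\item
For any $\phi$, each $\pi\in\Pi_{\phi}(G)$ is the Langlands quotient of a representation parabolically induced from $\pi_{1}\boxtimes\cdots\boxtimes\pi_{m}\boxtimes\pi_{0}$.
Here $\pi_{i}$, for $1\leq i\leq m$, is an irreducible representation of some $\GL_{n_{i}}(E)$, with $L$-parameter $\phi_{i}$.
The representation $\pi_{0}$ belongs to the $L$-packet of a tempered $L$-parameter $\phi_{0}$ of a unitary group, possibly in zero variables.
Moreover,
\[
\phi_{E}=\phi_{0,E}\oplus\bigoplus_{i=1}^{m}(\phi_{i}\oplus\phi_{i}'),
\]
where $\phi_{i}'$ is the conjugate dual of $\phi_{i}$.
\end{enumerate}
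\end{thm}

\subsection{Local Langlands correspondence and characters of filtration subgroups}
Let $x$, $r$, $\chi$ and $\tchi$ be as in Section \ref{subsec:lift}.
We write $\pi^{\chi}$ for the $\chi$-eigenspace of $G_{x,r}$ in a representation $\pi$ of $G$.
The projection of $\tpi$ onto its $\tchi$-eigenspace is
\[
P_{\tchi}:=\int_{\Gamma_{x,r}}\tchi(g)^{-1}\tpi(g)\,dg.
\]

\begin{prop}\label{prop:trace}
If $\phi$ is tempered, then
\[
\tr\bigl(P_{\tchi}\,\tpi(a)A\bigr)=e(G)\sum_{\pi\in\Pi_{\phi}(G)}\dim\pi^{\chi}.
\]
In particular, $P_{\tchi}\neq0$ as soon as one member of $\Pi_{\phi}(G)$ contains $\chi$.
\end{prop}

\begin{proof}
For $h\in G$, we have $(ha)\theta(ha)=h\sigma(h)=h^{2}$ by \eqref{eq:a}.
For $h$ outside a set of measure zero in $G$, the element $h^{2}$ has distinct eigenvalues.
Then $h^{2}\sim\gamma$ for some $\gamma\in G_{1}$, because every semisimple stable class transfers to the quasi-split inner form (\cite{Kot82}).
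So Theorem \ref{thm:LLC} (1) and (2) give
\begin{equation}\label{eq:square}
\Theta_{\tpi,\theta}(ha)=e(G)\,\Theta_{\phi}^{G}(h^{2})\quad\text{for almost all }h\in G.
\end{equation}

Next, $kg\sigma(k)^{-1}a=k(ga)\theta(k)^{-1}$ by \eqref{eq:a}.
By \eqref{eq:chi} and \eqref{eq:inv}, Lemma \ref{lem:sylow} (2) therefore applies to the function $g\mapsto\tchi(g)^{-1}\Theta_{\tpi,\theta}(ga)$ on $\Gamma_{x,r}$.
Using it, and then \eqref{eq:chi} and \eqref{eq:square}, we obtain
\begin{align*}
\tr\bigl(P_{\tchi}\,\tpi(a)A\bigr)
&=\int_{\Gamma_{x,r}}\tchi(g)^{-1}\Theta_{\tpi,\theta}(ga)\,dg\\
&=\int_{G_{x,r}}\tchi(h)^{-1}\Theta_{\tpi,\theta}(ha)\,dh\\
&=e(G)\int_{G_{x,r}}\chi(h^{2})^{-1}\Theta_{\phi}^{G}(h^{2})\,dh.
\end{align*}
Squaring preserves the Haar measure of $G_{x,r}$, so the last integral equals $\sum_{\pi}\dim\pi^{\chi}$.
\end{proof}

\subsection{Depth preserving property}

\begin{thm}\label{thm:main}
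For every $L$-parameter $\phi$ of $\G$ and every $\pi\in\Pi_{\phi}(G)$, we have
\[
\depth(\pi)=\depth(\phi).
\]
\end{thm}

\begin{proof}
Assume first that $\phi$ is tempered.
Put $r:=\depth(\pi)$, and choose $x\in\B^{\sigma}$ with $\pi^{G_{x,r+}}\neq0$.
By Theorem \ref{thm:GL}, we have to show that $\depth(\tpi)=r$.

For every $\varepsilon>0$, the representation $\pi$ contains the trivial character of $G_{x,r+\varepsilon}$.
By Proposition \ref{prop:trace}, $\tpi$ contains the trivial character of $\Gamma_{x,r+\varepsilon}$.
Hence $\depth(\tpi)\leq r$.

Suppose that $\depth(\tpi)<s<r$ for some $s$.
Then $r>0$, so $G_{x,r}/G_{x,r+}$ is abelian, and some character $\chi$ of it occurs in $\pi^{G_{x,r+}}$.
By Proposition \ref{prop:trace}, $P_{\tchi}\neq0$.
The subspaces $\tpi^{\Gamma_{y,s}}$, for $y\in\B$, span a nonzero subrepresentation of $\tpi$, hence all of $\tpi$.
So $P_{\tchi}v\neq0$ for some $y\in\B$ and some $v\in\tpi^{\Gamma_{y,s}}$.
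For $k\in\Gamma_{x,r}\cap\Gamma_{y,s}$ we have
\[
P_{\tchi}v=P_{\tchi}\,\tpi(k)v=\tchi(k)P_{\tchi}v,
\]
and thus $\tchi(k)=1$.
Lemma \ref{lem:move} now gives $z\in\B^{\sigma}$ and $0<r'<r$ with $G_{z,r'}\subset\Ker\chi$.
This group fixes the nonzero space $\pi^{\chi}$ pointwise, so $\depth(\pi)\leq r'<r$.
This contradiction proves the tempered case.

For general $\phi$, we use the notation of Theorem \ref{thm:LLC} (3).
Parabolic induction preserves depth, and the depth of an external tensor product is the largest depth of a factor.
On the Galois side, the depth of a direct sum is the largest depth of a summand, and $\phi_{i}'$ has the same depth as $\phi_{i}$.
Therefore
\[
\depth(\pi)=\max_{0\leq i\leq m}\depth(\pi_{i})=\max_{0\leq i\leq m}\depth(\phi_{i})=\depth(\phi),
\]
where the middle equality follows from the tempered case for $i=0$ and from Theorem \ref{thm:GL} for $i\geq1$.
\end{proof}

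\end{document}
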